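\documentclass[aps,pre,notitlepage,10pt,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\atanh}{atanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conn}{\leftrightarrow}

\begin{document}
\title{Constructive cluster schemes for systems with competing interactions: sharp thresholds on Bethe lattices and polynomial mixing on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster algorithms for the Ising ferromagnet rest on the equality between spin correlations and cluster connectivity. For models with short-range attractive and long-range repulsive interactions, this equality was recently recovered at the price of negative bond probabilities, and constructive cluster schemes were argued to be out of reach. We show that the negative weights can be removed in an explicit part of the phase diagram, which contains a segment of the critical line. On Bethe lattices we obtain, for both the isotropic and the axial (ANNNI) model, a necessary and sufficient condition for any cluster scheme to satisfy the equality. Whenever such a scheme exists, a local rule builds one. For the ANNNI model the boundary is Stephenson's disorder line. On its low-temperature side the rule works on every graph, including hypercubic lattices, and the resulting Swendsen--Wang dynamics provably equilibrates in polynomial time. On the other side, sampling on bounded-degree graphs is NP-hard. When the critical point of the Bethe lattice lies on that side, the mean cluster size of every scheme diverges strictly above the critical temperature.
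\end{abstract}
\maketitle

\section{Introduction}
The clusters of Fortuin and Kasteleyn (FK)~\cite{FK} and of Coniglio and Klein (CK)~\cite{CK} turn the Ising ferromagnet into a percolation problem. The correlation of two spins equals the probability that they share a cluster,
\begin{equation}
\langle s_is_j\rangle=\Pr(i\conn j).
\label{eq:exact}
\end{equation}
The same clusters drive the algorithms of Swendsen and Wang~\cite{SW} and of Wolff~\cite{Wolff}; see also Ref.~\cite{ES}. Three decades after its introduction, the Swendsen--Wang dynamics was proved to equilibrate any Ising ferromagnet in polynomial time~\cite{GJ,Ullrich}, and the underlying bound was recently much improved~\cite{FGZ}.

Frustration spoils this picture. If satisfied bonds of both signs are linked independently, connectivity overestimates correlation and clusters percolate above the critical temperature $T_c$~\cite{CLMP,Cataudella}. For models with short-range attractive and long-range repulsive (SALR) interactions, Zheng \emph{et al.}~\cite{Zheng} found that Eq.~\eqref{eq:exact} is restored if repulsive bonds are given a negative probability. Alfaro Miranda \emph{et al.}~\cite{source} derived this signed representation in general. They also solved its cavity equations numerically on Bethe lattices for the isotropic SALR model, the axial next-nearest-neighbor Ising (ANNNI) model, and the random-bond Ising model (RBIM), and found percolation at $T_c$. Because signed weights cannot be sampled, they concluded that searching for constructive schemes in frustrated systems is futile, while leaving open that clusters might be learned. Later work has used two-replica moves for the ANNNI model~\cite{KM} and parity-resolved connectivity for spin glasses~\cite{GNS}. Neither approach yields Eq.~\eqref{eq:exact}.

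In this work we replace that negative conclusion by a sharp threshold, with a constructive scheme on one side and an impossibility proof on the other.
\begin{enumerate}
\item A local rule with ordinary probabilities gives Eq.~\eqref{eq:exact} for both SALR models, on any graph, in an explicit region (Proposition~\ref{prop:rule}). For the weakly frustrated ANNNI model, this region contains the ordering transition in every dimension $d\ge2$.
\item On Bethe lattices, we determine exactly when Eq.~\eqref{eq:exact} can be met by any scheme, local or not (Theorem~\ref{thm:threshold}). For the ANNNI model we also find the frustration $\kappa_*$ up to which clusters can become critical at $T_c$ (Theorem~\ref{thm:annni}).
\item The cluster dynamics defined by the rule has a polynomial relaxation time (Theorem~\ref{thm:mix}). For the ANNNI model on general graphs, no algorithm does so in a larger region unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:hard}).
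\end{enumerate}

Several ingredients are borrowed. Freezing the bonds of a small cell jointly is due to Kandel, Ben-Av, and Domany~\cite{KBD}. Cataudella \emph{et al.}~\cite{Cataudella}, the closest precedent for our rule, chose the cell weights to match correlation and connectivity within an isolated cell. Their weights for the asymmetric fully frustrated model already avoid antiferromagnetic links at low temperature, although they treated the global equality as approximate and tested it numerically. The disorder line was found by Stephenson~\cite{Stephenson} in the correlations of the chain. Theorem~\ref{thm:threshold} relies on the positivity theory of repulsive lattice gases of Shearer~\cite{Shearer} and of Scott and Sokal~\cite{SS}. The sources of the mixing argument are given in Sec.~\ref{sec:dynamics}.

Section~\ref{sec:models} defines the models, and Sec.~\ref{sec:scheme} constructs the clusters. Section~\ref{sec:Bethe} solves the problem on the Bethe lattice, and Sec.~\ref{sec:dynamics} treats the dynamics. The consequences are discussed in Sec.~\ref{sec:discussion} before we conclude in Sec.~\ref{sec:conclusion}. Three appendices complete the proofs.

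\section{The models}
\label{sec:models}
Spins $s_i=\pm1$ sit on the sites of a simple graph, in zero field, and $k_B=1$. For a bond $e=ij$ we write $\sigma_e=s_is_j$ and call $e$ \emph{broken} if $\sigma_e=-1$. For a finite set of sites $X$ we write $s_X=\prod_{i\in X}s_i$.

\subsection{Isotropic and axial SALR models}
Both models have a Hamiltonian of the form
\begin{equation}
\mathcal H=-J\sum_e\sigma_e+\kappa J\sum_{\{e,e'\}\in\mathcal P}\sigma_e\sigma_{e'},
\label{eq:H}
\end{equation}
with $J,\kappa>0$. Here $\mathcal P$ is a set of pairs of bonds that share a site, so each repulsive term couples the two ends of a two-step path. We set $K=\beta J$ and $t=\tanh K$.

In the isotropic model, $\mathcal P$ contains all such pairs. If the connectivity is at most $c+1$, we put $b=c$. In the ANNNI model, the graph comes with a family of site-disjoint paths or cycles, the \emph{axes}, and $\mathcal P$ contains the pairs of consecutive bonds of an axis. The other bonds are \emph{transverse}, and we put $b=1$. In both models a bond belongs to at most $2b$ pairs.

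On the Bethe lattice, with $c\ge2$, every site of the ANNNI model lies on a doubly infinite axis. In both models, every non-transverse bond then belongs to exactly $2b$ pairs. We call these bonds \emph{interacting}, and call the $b+1$ of them that meet at a site a \emph{star}. Let $D$ be a finite set of broken bonds that contains $n_\parallel$ interacting bonds, $n_\perp$ transverse bonds, and $n_2$ pairs of $\mathcal P$. Its Boltzmann weight relative to the ferromagnetic configuration is
\begin{equation}
W(D)=\lambda^{n_\parallel}\,e^{-2Kn_\perp}\,\gamma^{n_2},
\label{eq:gas}
\end{equation}
where
\begin{equation}
\lambda=e^{-2K(1-2b\kappa)},\qquad \gamma=e^{-4\kappa K}<1 .
\end{equation}
Broken bonds thus form a repulsive lattice gas.

The \emph{paramagnetic state} is the homogeneous, spin-flip symmetric solution of the cavity equations, which exists at every temperature. Its cavity weights depend only on whether a bond is broken. Its marginal on a finite subtree is therefore given by Eq.~\eqref{eq:gas}, with modified fugacities on the outermost bonds. We use only the following consequence.
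\begin{itemize}
\item[(P)] The state is invariant under a global spin flip, and the conditional law of finitely many $\sigma_e$, given all the others, is the one prescribed by Eq.~\eqref{eq:gas}.
\end{itemize}

\subsection{Frustrated RBIM}
Here $\mathcal H=-\sum_eJ_e\sigma_e$, where the $J_e$ are independent and equal $J$ with probability $\rho$ and $-J$ otherwise. In the paramagnetic state on the Bethe lattice, the $\sigma_e$ are independent with means $\tanh\beta J_e$.

\section{Cluster schemes with nonnegative weights}
\label{sec:scheme}

\subsection{General and exact schemes}
A \emph{cluster scheme} for an equilibrium state is a random partition of the sites, coupled to the spins, such that flipping each cluster independently with probability $1/2$ preserves the state. The partition may be produced in any way, and a cluster may contain spins of both signs.

Let $\mathcal F_X$ be the event that every cluster contains an even number of sites of $X$. Averaging over the flips gives $\langle s_X\rangle=\E[s_X\mathbf 1_{\mathcal F_X}]$. Every scheme therefore obeys the familiar bound~\cite{CLMP}
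\begin{equation}
|\langle s_is_j\rangle|\le\Pr(i\conn j).
\label{eq:bound}
\end{equation}
We call a scheme \emph{exact} if Eq.~\eqref{eq:exact} holds for all $i,j$. This happens precisely when the spins of each cluster are almost surely parallel. An exact scheme is thus a divide-and-color representation in the sense of Ref.~\cite{ST}, and it implies
\begin{equation}
\langle s_X\rangle=\Pr(\mathcal F_X)\ge0\quad\text{for all finite }X.
\label{eq:griffiths}
\end{equation}

\subsection{Cell construction}
\label{sec:cells}
A \emph{cell} $a$ is a finite set of bonds with a probability law $p_a$ on its subsets. Cells may overlap. Suppose that the Boltzmann weight is proportional to $\prod_aW_a$, with
\begin{equation}
W_a(s)=\sum_{\omega_a\subseteq a}p_a(\omega_a)\prod_{e\in\omega_a}\delta_e,
\qquad \delta_e=\frac{1+\sigma_e}{2}.
\label{eq:cell}
\end{equation}
Given the spins, let each cell independently draw a set $\omega_a$ of \emph{links} from $p_a$, conditioned to contain no broken bond. Clusters are the connected components of all the links.

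On a finite graph, spins and links have joint weight $\prod_ap_a(\omega_a)\prod_{e\in\omega_a}\delta_e$. Given the links, the clusters therefore carry independent uniform signs, and the scheme is exact. If the spins outside a finite region are fixed to $+1$, the same argument gives
\begin{equation}
\langle s_i\rangle^+=\Pr(i\conn\text{outside}).
\label{eq:plus}
\end{equation}

The scheme is also exact for the paramagnetic state on the infinite Bethe lattice. By (P), the factors $W_a$ cancel in the conditional law of one $\sigma_e$ given the links and all other bond variables. That law is uniform when $e$ is not linked. Given the links, the unlinked $\sigma_e$ are hence independent and uniform. Together with the global symmetry, this makes the cluster signs independent and uniform.

\subsection{Application to SALR models}
The expansion of a Boltzmann weight in Kronecker deltas is not unique. For Ising spins on a path $ijk$, one has
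\begin{equation}
\delta_{s_i,s_k}=1-\delta_{ij}-\delta_{jk}+2\delta_{ij}\delta_{jk}.
\end{equation}
The negative weight that Ref.~\cite{source} assigns to the repulsive bond $ik$ can therefore be absorbed by the two attractive bonds.

Take a cell of two adjacent bonds with $W_a\propto\exp(K_1\sigma_1+K_2\sigma_2-K_3\sigma_1\sigma_2)$ and $K_1,K_2,K_3\ge0$. Solving Eq.~\eqref{eq:cell} at the four values of $(\sigma_1,\sigma_2)$ gives
\begin{equation}
\begin{aligned}
p(\emptyset)&=e^{-2K_1-2K_2},\\
p(\{1\})&=e^{-2K_2}\big(e^{2K_3}-e^{-2K_1}\big),\\
p(\{2\})&=e^{-2K_1}\big(e^{2K_3}-e^{-2K_2}\big),\\
p(\{1,2\})&=1+e^{-2K_1-2K_2}\\
&\quad-e^{2K_3}\big(e^{-2K_1}+e^{-2K_2}\big).
\end{aligned}
\label{eq:weights}
\end{equation}
These weights sum to one, and the first three are nonnegative. The last is nonnegative exactly when $e^{2K_3}\le\cosh(K_1+K_2)/\cosh(K_1-K_2)$, that is, when
\begin{equation}
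\tanh K_3\le\tanh K_1\tanh K_2 .
\label{eq:triangle}
\end{equation}

\begin{prop}
\label{prop:rule}
Consider either SALR model on any finite graph, or its paramagnetic state on the Bethe lattice. If
\begin{equation}
e^{2\kappa K}\le\cosh(K/b),
\label{eq:window}
\end{equation}
then there is an exact scheme whose cells are single bonds and pairs of adjacent bonds.
\end{prop}
\begin{proof}
Make each pair of $\mathcal P$ a cell with $K_1=K_2=K/2b$ and $K_3=\kappa K$. Equation~\eqref{eq:triangle} then reduces to Eq.~\eqref{eq:window}. Each bond is left with a coupling $K_e\ge0$, which we treat as a one-bond cell with the usual link probability $1-e^{-2K_e}$.
\end{proof}

For the ANNNI model with periodic axes the rule is short. Put $x=e^{-K}$ and $y=e^{2\kappa K}$. Link each unbroken transverse bond with probability $1-x^2$. Then, for each three consecutive spins of an axis:
\begin{itemize}
\item if all three are parallel, link neither bond with probability $x^2$, only the left or only the right bond with probability $x(y-x)$ each, and both otherwise;
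\item if exactly one of the two bonds is unbroken, link it with probability $1-x/y$;
\item if both bonds are broken, link nothing.
\end{itemize}

\subsection{Remarks on the construction}
The couplings need not be uniform, since only Eq.~\eqref{eq:triangle} is used, cell by cell. Repulsions of longer range are covered as well. Suppose that a repulsion $K'$ joins the ends of a path $0,1,\dots,r$, to which attractions $K_1,\dots,K_r$ have been allotted, and that $\tanh K'\le\prod_k\tanh K_k$. For $1<k<r$, add and subtract a coupling $L_k$ between sites $0$ and $k$, with $\tanh L_k=\prod_{l\le k}\tanh K_l$. The weight then factorizes over the triples $(0,k,k+1)$, $1\le k<r$, and each triple obeys Eq.~\eqref{eq:triangle}.

\section{Exact thresholds on the Bethe lattice}
\label{sec:Bethe}
We now ask how far any scheme can go. Throughout this section the state is the paramagnetic one.

\subsection{Existence of exact schemes for SALR models}
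Define the polynomials
\begin{equation}
A_b(u)=\sum_{k=0}^b\binom bk\gamma^{k(k-1)/2}(-u)^k .
\end{equation}
They obey $A_1(u)=1-u$ and $A_{b+1}(u)=A_b(u)-uA_b(\gamma u)$. If $u_b$ is the smallest positive zero of $A_b$, then $A_{b+1}(u_b)<0$. By induction, $u_b$ exists for every $b$. Let
\begin{equation}
\lambda_b(\gamma)=\max_{0\le u\le u_b}\frac{uA_b(u)}{A_b(\gamma u)} .
\label{eq:lambdab}
\end{equation}

\begin{theorem}
\label{thm:threshold}
The paramagnetic state of the isotropic model ($b=c$) or of the ANNNI model ($b=1$) admits an exact cluster scheme if and only if
\begin{equation}
e^{-2K(1-2b\kappa)}\le\lambda_b\big(e^{-4\kappa K}\big).
\label{eq:threshold}
\end{equation}
In that case there is one whose cells are the stars and the transverse bonds.
\end{theorem}

\begin{proof}
For a finite set $B$ of interacting bonds, let
\begin{equation}
\Xi_B(\lambda)=\sum_{D\subseteq B}(-1)^{|D|}W(D).
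\end{equation}
Retaining each bond of $B$ with probability $\vartheta\in[0,1]$ retains a given $D$ with probability $\vartheta^{|D|}$. Hence
\begin{equation}
\Xi_B(\vartheta\lambda)=\sum_{B'\subseteq B}\vartheta^{|B'|}(1-\vartheta)^{|B\setminus B'|}\,\Xi_{B'}(\lambda).
\label{eq:thin}
\end{equation}
The interacting bonds form $(b+1)$-regular trees. We orient each of them away from one of its ends, so that every star has one incoming and $b$ outgoing bonds.

\emph{Necessity.} Suppose that an exact scheme exists. Let $\bar B$ be the set of bonds outside $B$ that share a star with a bond of $B$. By (P),
\begin{equation}
\Big\langle\prod_{e\in B}\sigma_e\prod_{e\in\bar B}\delta_e\Big\rangle
=\Big\langle\prod_{e\in\bar B}\delta_e\Big\rangle\frac{\Xi_B(\lambda)}{\Xi_B(-\lambda)} .
\end{equation}
The left side is a nonnegative combination of correlations $\langle s_X\rangle$, so it is nonnegative by Eq.~\eqref{eq:griffiths}. On the right, the prefactor and the denominator are positive. Thus $\Xi_B(\lambda)\ge0$ for all $B$. The term $B'=\emptyset$ of Eq.~\eqref{eq:thin} then gives $\Xi_B(\lambda')>0$ for all $B$ and all $0\le\lambda'<\lambda$.

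Let $\Xi_n=\Xi_{B_n}(\lambda')$, where $B_n$ consists of the first $n$ generations of bonds descending from a site. Let $\Xi_n'$ be the same sum with the fugacity of the first generation multiplied by $\gamma$, and set $\Xi_0=\Xi_0'=1$. Summing over the first generation gives
\begin{equation}
\Xi_{n}=\Xi_{n-1}^b\,A_b(v_n),\qquad \Xi'_{n}=\Xi_{n-1}^b\,A_b(\gamma v_n),
\end{equation}
where $v_n=\lambda'\,\Xi'_{n-1}/\Xi_{n-1}$. In particular $A_b(v_n)>0$. Since $v_n$ is continuous in $\lambda'\in[0,\lambda)$ and vanishes at $\lambda'=0$, it stays below $u_b$. For $\lambda'>0$, induction from $v_1=\lambda'$ now gives $v_n>0$ and
\begin{equation}
v_{n+1}=\lambda'\,\frac{A_b(\gamma v_n)}{A_b(v_n)}\ge\frac{\lambda'}{\lambda_b}\,v_n .
\end{equation}
The sequence is bounded, so $\lambda'\le\lambda_b$. Letting $\lambda'\to\lambda$ proves Eq.~\eqref{eq:threshold}.

\emph{Sufficiency.} Let $\alpha\in(0,u_b)$ attain the maximum in Eq.~\eqref{eq:lambdab}. Within each star, give fugacity $w_e=\alpha$ to the outgoing bonds and $w_e=\alpha'=\lambda/\alpha$ to the incoming one. Each interacting bond is outgoing in one star and incoming in another. The interacting part of Eq.~\eqref{eq:gas} is therefore the product over stars of
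\begin{equation}
W_a(D)=\gamma^{|D|(|D|-1)/2}\prod_{e\in D}w_e,\qquad D\subseteq a .
\label{eq:star}
\end{equation}
The alternating sum of $W_a$ is $A_b(\alpha)-\alpha'A_b(\gamma\alpha)$. Start from zero fugacities, raise the outgoing ones to $\alpha$, and then raise the incoming one to $\alpha'$. If $\lambda\le\lambda_b$, the alternating sum stays positive along this path, except possibly at its endpoint. By Lemma~\ref{lem:star} of Appendix~\ref{app:star}, $W_a$ has the form of Eq.~\eqref{eq:cell}, and Sec.~\ref{sec:cells} applies.
\end{proof}

For $b=1$, maximizing $u(1-u)/(1-\gamma u)$ gives $\lambda_1=(1+\sqrt{1-\gamma})^{-2}$. Equation~\eqref{eq:threshold} then reads $y+\sqrt{y^2-1}\le e^K$, or
\begin{equation}
e^{2\kappa K}\le\cosh K .
\label{eq:disorder}
\end{equation}
This is Eq.~\eqref{eq:window}, so the three-spin rule is optimal for the ANNNI model. Equality in Eq.~\eqref{eq:disorder} is the disorder line of the chain~\cite{Stephenson}. The function $(\ln\cosh K)/2K$ increases from $0$ to $1/2$. For $0<\kappa<1/2$, Eq.~\eqref{eq:disorder} therefore holds exactly when $T$ is at most some $T_D(\kappa)$, which decreases with $\kappa$.

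\subsection{Percolation in the ANNNI model}
\label{sec:annni}
Beyond the disorder line one might give up exactness and ask only that clusters become critical at $T_c$. This too turns out to be impossible.

By (P), the bond variables of different axes and of the transverse bonds are independent, and each transverse bond has $\langle\sigma_e\rangle=t$. Along an axis we use the matrices
\begin{equation}
V=\begin{pmatrix}e^K&y\\y&e^{-K}\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $V$ is the transfer matrix of the $\sigma_e$. Its leading eigenvalue is $\Lambda=\cosh K+R$, with $R=(\sinh^2K+y^2)^{1/2}$. If $\psi$ is the corresponding unit eigenvector, the spin correlation at axial distance $r$ is $g_r=\psi^{T}(SV/\Lambda)^r\psi$. In particular $g_0=1$ and $g\equiv g_1=\sinh K/R$.

The matrix $SV$ has trace $2\sinh K$ and determinant $y^2-1$. Its eigenvalues,
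\begin{equation}
\sinh K\pm\sqrt{\cosh^2K-y^2},
\label{eq:eig}
\end{equation}
are smaller than $\Lambda$ in modulus. When Eq.~\eqref{eq:disorder} fails they are complex, with arguments $\pm\theta$ and $0<\theta<\pi$. The sign of $g_r$ is then that of $\cos(r\theta+\varphi)$ for some $\varphi$. Steps of size $\theta<\pi$ cannot skip a half circle, so some $g_r$ is negative.

The Cayley--Hamilton recursion for $g_r$ gives
\begin{equation}
\sum_{r\ge0}g_r=\frac{1+g-2\sinh K/\Lambda}{1-2\sinh K/\Lambda+(y^2-1)/\Lambda^2}.
\end{equation}
Using $y^2-1=\Lambda(R-\cosh K)$, the susceptibility of one axis becomes
\begin{equation}
\chi_1=1+2\sum_{r\ge1}g_r=\frac{g(1+g)}{t(1-g)} .
\end{equation}
Correlations multiply along the axial segments and transverse bonds of a path. Grouping the sites $j$ by the number of transverse bonds between $i$ and $j$ yields
\begin{equation}
\begin{gathered}
\chi=\sum_j\langle s_is_j\rangle=\chi_1+(c-1)\,t\,\chi_1^2\sum_{k\ge0}\mathcal B^k,\\
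\mathcal B=t\,[(c-1)\chi_1-1].
\end{gathered}
\label{eq:chi}
\end{equation}
The $-1$ excludes leaving an axis through the bond by which it was entered.

The temperature $T_c$ is defined by $\mathcal B=1$. This is the ferromagnetic instability of the paramagnet, which gives the critical line up to the Lifshitz point~\cite{source}. We have $\mathcal B-1=(1+t)(\Phi-1)$, with
\begin{equation}
\Phi=(c-1)\frac{g(1+g)}{(1+t)(1-g)} .
\label{eq:Phi}
\end{equation}
At fixed $\kappa<1/2$, the relation $\partial_K\ln g=(1-g^2)(1/t-2\kappa)$ gives
\begin{equation}
\begin{aligned}
\partial_K\ln\Phi&=(1+2g-g^2)(1/t-2\kappa)-(1-t)\\
&\ge 1/t+t-2>0 .
\end{aligned}
\end{equation}
Thus $\Phi$ increases from $0$ to $\infty$ with $K$, and $T_c$ is unique.

On the disorder line $g=t/\sqrt{1+t^2}$, and $\Phi$ becomes
\begin{equation}
\Phi_D(t)=(c-1)\,\frac{t}{1+t}\,\frac{\big(t+\sqrt{1+t^2}\big)^2}{\sqrt{1+t^2}} .
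\end{equation}
Both fractions increase with $t$, while $\Phi_D(0)=0$ and $\Phi_D(1)>2$. Let $t_*\in(0,1)$ be the unique root of $\Phi_D=1$, and let
\begin{equation}
\kappa_*=\frac{-\ln(1-t_*^2)}{4\atanh t_*}
\label{eq:kstar}
\end{equation}
be the frustration at that point of the disorder line.

\begin{theorem}
\label{thm:annni}
Consider the paramagnetic state of the ANNNI model on the Bethe lattice.

(a) If $0<\kappa<\kappa_*$, then $T_D>T_c$. For $T\le T_D$, the clusters of Proposition~\ref{prop:rule} have finite mean size if and only if $T>T_c$. They are infinite with positive probability if and only if $T<T_c$.

(b) If $\kappa_*<\kappa<1/2$, there is $T'>T_c$ such that, for $T_c\le T<T'$, every cluster scheme has infinite mean cluster size.
\end{theorem}

Here the mean cluster size is $\sum_j\Pr(i\conn j)$.

\begin{proof}
At $T=T_D(\kappa)$ we have $\Phi<1$ if $\kappa<\kappa_*$, and $\Phi>1$ if $\kappa>\kappa_*$. Hence $T_D>T_c$ in case (a) and $T_D<T_c$ in case (b).

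(a) By exactness the mean cluster size is $\chi$, which is finite exactly when $\mathcal B<1$. The links of different axes are independent, and the linked axial segment through a site has $\chi_1$ sites on average. Transverse bonds are linked independently, with probability $t$. The segments in a cluster therefore form a Galton--Watson tree. Apart from the root, each has on average $\mathcal B$ descendants, and has none with positive probability. The tree can survive exactly when $\mathcal B>1$.

(b) By Eq.~\eqref{eq:bound}, the mean cluster size of any scheme is at least $\sum_j|\langle s_is_j\rangle|$. This sum is Eq.~\eqref{eq:chi} with $\chi_1$ replaced by $\bar\chi_1=1+2\sum_{r\ge1}|g_r|$. At $T_c>T_D$ some $g_r$ is negative, so $\bar\chi_1>\chi_1$ and the ratio of the geometric series exceeds one. By continuity, it still does slightly above $T_c$.
\end{proof}

\subsection{Frustrated RBIM}
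For the third model of Ref.~\cite{source} the same test is immediate. Two sites at distance $r$ have $|\langle s_is_j\rangle|=t^r$, so Eq.~\eqref{eq:bound} makes the mean cluster size of every scheme infinite once $ct\ge1$. For $1/2\le\rho<1$, the paramagnet remains stable beyond that point, until $c(2\rho-1)t=1$ or $ct^2=1$~\cite{source}. The RBIM therefore has no counterpart of the range $\kappa<\kappa_*$.

\section{Cluster dynamics on general graphs}
\label{sec:dynamics}
One \emph{sweep} draws the links as in Sec.~\ref{sec:cells} and gives each cluster an independent uniform sign. This Markov chain is reversible with respect to the Boltzmann distribution. Let $\tau$ be its relaxation time, the inverse of its spectral gap.

\begin{theorem}
\label{thm:mix}
Let the Boltzmann weight of $n$ spins be a product of $m$ factors of the form of Eq.~\eqref{eq:cell}, each cell being one bond or two adjacent bonds. Let $\chi_{\max}=\max_i\sum_j\langle s_is_j\rangle$. Then
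\begin{equation}
\tau\le28\,m^2\chi_{\max}\le28\,m^2n .
\label{eq:tau}
\end{equation}
Starting from the all-up configuration, the total variation distance to equilibrium is at most $\epsilon$ after $\lceil\tau(n+\ln\epsilon^{-1})\rceil$ sweeps.
\end{theorem}

The theorem applies to both SALR models whenever Eq.~\eqref{eq:window} holds, including at criticality and in the ordered phase. The proof is in Appendix~\ref{app:mix}. It follows the route taken by Guo and Jerrum for ferromagnets~\cite{GJ}: paths between even subgraphs~\cite{JS} are lifted to clusters~\cite{GrJ}, and a sweep is compared with local updates~\cite{Ullrich}. The variance decomposition parallels the one in Ref.~\cite{FGZ}. The sharper ferromagnetic bound of that work uses monotonicity. This is unavailable here, because the two links of Eq.~\eqref{eq:weights} are negatively correlated.

Three-spin weights with a nonnegative high-temperature expansion are known to be expressible through matchings~\cite{BGJRZ}, and the exchange argument we use is a case of McQuillan's winding~\cite{McQuillan}. Those works concern partition functions. Theorem~\ref{thm:mix} controls the cluster dynamics itself.

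The choice of clusters can change $\tau$ exponentially. Couple two spins $s,s'$ to each of $N$ further spins with strength $K$. Add a direct repulsion $NK_3$ between $s$ and $s'$, with $\tanh K_3=t^2$, so that $\Pr(s=s')=1/2$. The weight is a product of $N$ cells obeying Eq.~\eqref{eq:triangle}, and Eq.~\eqref{eq:tau} gives $\tau=O(N^3)$. Now link satisfied bonds independently, as in the usual Swendsen--Wang rule. Given $s=s'$, each of the $N$ spins independently joins $s$ to $s'$ with probability $q=(1-e^{-2K})^2/(1+e^{-4K})$. In equilibrium a sweep leaves the set $\{s=s'\}$ with probability at most $(1-q)^N$, so the usual rule has $\tau\ge\frac12(1-q)^{-N}$.

For the ANNNI model, the region covered by Theorem~\ref{thm:mix} cannot be enlarged.

\begin{theorem}
\label{thm:hard}
Fix $K,\kappa>0$ with $e^{2\kappa K}>\cosh K$. There is a constant $\Delta=\Delta(K,\kappa)$ with the following property. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time randomized algorithm samples the ANNNI model within total variation distance $1/4$ on all graphs of degree at most $\Delta$ and for all choices of axes.
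\end{theorem}

The proof, in Appendix~\ref{app:hard}, uses the negative axial correlations of Sec.~\ref{sec:annni} to encode a maximum-cut problem.

\section{Discussion}
\label{sec:discussion}

\subsection{Phase diagrams}
Equation~\eqref{eq:window} is strict at $\kappa=0$, so for both SALR models it holds in a neighborhood of the unfrustrated critical point. Since $\cosh z\ge e^z/2$, it also holds whenever
\begin{equation}
T/J\le(1/b-2\kappa)/\ln2 .
\end{equation}
At low temperature, exact schemes thus exist for all $\kappa<1/2b$. On the Bethe lattice, this is the whole range in which the ground state is ferromagnetic~\cite{source}.

Along the critical line the range is narrower. Equation~\eqref{eq:kstar} gives $\kappa_*\approx0.16$, $0.091$, and $0.052$ for $c+1=3$, $4$, and $6$. For $c+1=6$, Ref.~\cite{source} places the Lifshitz point at $\kappa_L=0.34(1)$. The Ising-like line therefore splits in two. For $\kappa<\kappa_*$ the negative probabilities are an artifact of treating bonds independently. For $\kappa_*<\kappa<\kappa_L$ they cannot be removed, and Theorem~\ref{thm:annni}(b) applies to learned clusters as much as to constructed ones.

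\subsection{Finite dimensions}
In any finite box, Eqs.~\eqref{eq:exact} and~\eqref{eq:plus} identify the mean cluster size with the susceptibility, and the probability of reaching the boundary with the magnetization. Transition temperatures and critical exponents defined from these geometric quantities are therefore the thermal ones. It remains to check that the transition lies where the scheme exists.

\begin{prop}
Consider the ANNNI model on $\mathbb Z^d$, with $d\ge2$ and $0<\kappa\le1/(8d+5)$. The three-spin rule is defined for all $T\le(2d+1)J$. For $T\ge(2d+1)J$ the Gibbs state is unique and correlations decay exponentially. At low enough $T$ there is a spontaneous magnetization.
\end{prop}
\begin{proof}
Let $K_0=1/(2d+1)$. Since $\ln\cosh K_0\ge K_0^2/2-K_0^4/12$, every $K\ge K_0$ satisfies
\begin{equation}
\frac{\ln\cosh K}{2K}\ge\frac{K_0}{4}\Big(1-\frac{K_0^2}{6}\Big)\ge\frac1{8d+5},
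\end{equation}
which gives Eq.~\eqref{eq:disorder}. For $K\le K_0$, Dobrushin's condition $\sum_j\tanh|\beta J_{ij}|<1$ holds, because the sum is at most $(2d+2\kappa)K$. It implies uniqueness and exponential decay~\cite{Georgii}. Finally, Eq.~\eqref{eq:gas} with $b=1$ also holds on $\mathbb Z^d$. Because $\gamma<1$, erasing a contour of $\ell$ broken bonds multiplies the weight by at least $e^{2K(1-2\kappa)\ell}$. Peierls' argument then applies unchanged.
\end{proof}

Reference~\cite{source} expected the correspondence between percolation and criticality to extend to finite dimensions. At weak frustration it does so with ordinary probabilities.

\section{Conclusion}
\label{sec:conclusion}
Competing interactions do not by themselves rule out constructive cluster schemes. On Bethe lattices, the SALR models admit clusters that reproduce their correlations exactly when Eq.~\eqref{eq:threshold} holds, and a local rule then suffices. For the ANNNI model a single curve, the disorder line, decides whether exact clusters exist on the Bethe lattice, whether clusters can become critical there at $T_c$, and whether sampling on general graphs is tractable.

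These results have limits. The bound in Eq.~\eqref{eq:tau} is polynomial, but it is too weak to show that the dynamic critical exponent is smaller than that of single-spin updates, and no simulations are reported here. On $\mathbb Z^d$, Eq.~\eqref{eq:disorder} is only shown to be sufficient, and larger cells may reach stronger frustration. For the isotropic model, the mixing bound covers Eq.~\eqref{eq:window} and not all of Eq.~\eqref{eq:threshold}. Lastly, the obstructions of Sec.~\ref{sec:Bethe} concern independently flipped clusters in one replica. They leave room for two-replica moves such as those of Ref.~\cite{KM}.

\appendix

\section{Positivity of the star weights}
\label{app:star}
The following is a special case of the results of Refs.~\cite{Shearer,SS}. We include the short proof.

\begin{lemma}
\label{lem:star}
Let $W_a$ be given by Eq.~\eqref{eq:star}, with $0<\gamma\le1$, and set $\Xi_B(w)=\sum_{D\subseteq B}(-1)^{|D|}W_a(D)$ for $B\subseteq a$. Suppose that $w$ is reached from $0$ by a continuous path of nonnegative fugacities on which $\Xi_a>0$, except possibly at the endpoint. Then $W_a$ has the form of Eq.~\eqref{eq:cell} with a probability law $p_a$.
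\end{lemma}
\begin{proof}
Consider a point $w'$ at which all $\Xi_B\ge0$. Equation~\eqref{eq:thin} also holds for unequal fugacities, so all $\Xi_B(\gamma w')\ge0$. For $e\notin B$ it follows that
\begin{equation}
\Xi_{B\cup\{e\}}(w')=\Xi_B(w')-w'_e\,\Xi_B(\gamma w')\le\Xi_B(w').
\end{equation}
At such a point $\Xi_a$ is thus the smallest of the $\Xi_B$. All of them equal one at the start of the path, so none can vanish before $\Xi_a$ does. Hence all $\Xi_B(w)\ge0$.

Equation~\eqref{eq:cell} states that $W_a(D)=\sum_{\omega\cap D=\emptyset}p_a(\omega)$. With $U=a\setminus\omega$, M\"obius inversion gives the solution
\begin{equation}
\begin{aligned}
p_a(\omega)&=\sum_{D\supseteq U}(-1)^{|D\setminus U|}W_a(D)\\
&=W_a(U)\,\Xi_\omega\big(\gamma^{|U|}w\big),
\end{aligned}
\end{equation}
which is nonnegative by Eq.~\eqref{eq:thin}. Its total mass is $W_a(\emptyset)=1$.
\end{proof}

\section{Relaxation time of the cluster dynamics}
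\label{app:mix}
We prove Theorem~\ref{thm:mix}. A bond that lies in several cells is regarded as several parallel bonds, so that $\omega=(\omega_a)$ is a subgraph of a multigraph. Its equilibrium law is
\begin{equation}
\phi(\omega)\propto2^{k(\omega)}\prod_ap_a(\omega_a),
\end{equation}
where $k(\omega)$ is the number of clusters.

Let $\Pi F=\E[F|s]$ for functions $F(\omega)$. The chain $s\to\omega\to s'$ has kernel $\Pi\Pi^*$, and the chain $\omega\to s\to\omega'$ has kernel $\Pi^*\Pi$. Both kernels are positive semidefinite, and they share their nonzero eigenvalues. The second has Dirichlet form $\mathcal E=\E\Var(F|s)$. It therefore suffices to show that $\Var F\le28m^2\chi_{\max}\,\mathcal E$ for every $F$.

Write $\omega_{-a}$ for the links of all cells other than $a$, and set
\begin{equation}
F_a=F-\E[F|\omega_{-a}],\qquad \mathcal D_a=\E F_a^2 .
\end{equation}

\emph{Step 1: one cell against one sweep.} Let $\mathcal A$ be the event that all spins of cell $a$ are parallel. The cell has at most three sites, so $\Pr(\mathcal A|\omega)\ge1/4$. Given $s\in\mathcal A$ and $\omega_{-a}$, the law of $\omega_a$ is $p_a$. Let $\bar F(\omega_{-a})$ be the average of $F$ under that law. Then
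\begin{equation}
\begin{aligned}
\mathcal D_a&\le\E(F-\bar F)^2\le4\,\E\big[\mathbf 1_{\mathcal A}(F-\bar F)^2\big]\\
&\le4\,\E\Var(F|s,\omega_{-a})\le4\,\mathcal E .
\end{aligned}
\label{eq:step1}
\end{equation}

\emph{Step 2: high-temperature expansion.} Expanding the $\delta_e$ in Eq.~\eqref{eq:cell} gives $W_a=\sum_{\eta_a\subseteq a}f_a(\eta_a)\prod_{e\in\eta_a}\sigma_e$, with
\begin{equation}
f_a(\eta_a)=\sum_{\omega_a\supseteq\eta_a}2^{-|\omega_a|}p_a(\omega_a)\ge0 .
\end{equation}
Let $\partial\eta$ be the set of sites of odd degree in $\eta=(\eta_a)$, and call $\eta$ even if $\partial\eta=\emptyset$. Define $\nu(\eta)\propto\prod_af_a(\eta_a)$ for all $\eta$, normalized so that the even $\eta$ have total weight one. Summing over spins gives
\begin{equation}
\sum_{\partial\eta=X}\nu(\eta)=\langle s_X\rangle .
\label{eq:HT}
\end{equation}
For any $\eta$ with $\nu(\eta)>0$, define the product law
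\begin{equation}
Q_\eta(\omega)=\prod_a\frac{2^{-|\omega_a|}p_a(\omega_a)\,\mathbf 1[\omega_a\supseteq\eta_a]}{f_a(\eta_a)} .
\end{equation}
The number of even $\eta\subseteq\omega$ is $2^{|\omega|-n+k(\omega)}$. The number with $\partial\eta=X$ is either the same or zero. Therefore
\begin{equation}
\sum_{\partial\eta=X}\nu(\eta)\,Q_\eta(\omega)\le\phi(\omega),
\label{eq:lift}
\end{equation}
with equality for $X=\emptyset$.

We may thus sample $\phi$ by drawing an even $\eta$ from $\nu$ and then $\omega$ from $Q_\eta$. Let $G(\eta)=Q_\eta[F]$ be the mean of $F$ under $Q_\eta$. The law of total variance gives $\Var F=\E\Var(F|\eta)+\Var_\nu G$. Because $Q_\eta$ is a product law, the Efron--Stein inequality~\cite{EfS} bounds the first term by $\sum_a\E\Var(F|\eta,\omega_{-a})$. Each summand is at most $\mathcal D_a$, so
\begin{equation}
\Var F\le\sum_a\mathcal D_a+\Var_\nu G .
\label{eq:step2}
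\end{equation}

\emph{Step 3: exchanging two replicas.} We have
\begin{equation}
\Var_\nu G=\frac12\sum_{\eta,\eta'\ \mathrm{even}}\nu(\eta)\nu(\eta')\,[G(\eta)-G(\eta')]^2 .
\end{equation}
If $\eta_a\ne\eta'_a$, their symmetric difference $\eta_a\triangle\eta_a'$ is a path of one or two bonds. Replace that path by a single arc joining its ends. Every site meets an even number of arcs, so the arcs decompose into closed trails. Traverse these trails one after another, in an order fixed by $\eta\triangle\eta'$ alone. At each arc, exchange the states of the corresponding cell between the two replicas. This carries $\eta$ to $\eta'$ in at most $m$ steps.

Let $(\zeta,\zeta')$ be the pair just before, or just after, the exchange at a given cell $a$. It has three properties.
\begin{enumerate}
\item[(i)] $\nu(\zeta)\nu(\zeta')=\nu(\eta)\nu(\eta')$, since whole cells are exchanged.
\item[(ii)] $\partial\zeta=\partial\zeta'=\{i\}\triangle\{j\}$ for a site $i$ of $a$ and some site $j$. These are the current position on the trail and its starting point.
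\item[(iii)] Given $a$ and the choice of before or after, $(\zeta,\zeta')$ determines $(\eta,\eta')$. Indeed $\zeta\triangle\zeta'=\eta\triangle\eta'$ fixes the order, so the exchanges can be undone.
\end{enumerate}
Let $\zeta^-$ and $\zeta^+$ be the first replica before and after the exchange. The laws $Q_{\zeta^-}$ and $Q_{\zeta^+}$ have the same marginal on $\omega_{-a}$. Hence $G(\zeta^+)-G(\zeta^-)=Q_{\zeta^+}[F_a]-Q_{\zeta^-}[F_a]$, and
\begin{equation}
[G(\zeta^+)-G(\zeta^-)]^2\le2Q_{\zeta^+}[F_a^2]+2Q_{\zeta^-}[F_a^2].
\end{equation}
For either sign, sum over the even pairs that differ at $a$. By (i)--(iii) and Eqs.~\eqref{eq:HT} and~\eqref{eq:lift},
\begin{equation}
\begin{aligned}
&\sum_{\eta,\eta'}\nu(\eta)\nu(\eta')\,Q_{\zeta^\pm}[F_a^2]\\
&\quad\le\sum_X\ \sum_{\partial\zeta'=X}\nu(\zeta')\sum_{\partial\zeta=X}\nu(\zeta)\,Q_\zeta[F_a^2]\\
&\quad\le\sum_X\langle s_X\rangle\,\mathcal D_a\le3\chi_{\max}\mathcal D_a ,
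\end{aligned}
\end{equation}
where $X$ runs over the sets allowed by (ii). The Cauchy--Schwarz inequality along the path of at most $m$ steps now gives
\begin{equation}
\Var_\nu G\le6\,m\,\chi_{\max}\sum_a\mathcal D_a .
\end{equation}
Together with Eqs.~\eqref{eq:step1} and~\eqref{eq:step2}, this yields $\Var F\le4m(1+6m\chi_{\max})\mathcal E$. Since $1\le\chi_{\max}\le n$, Eq.~\eqref{eq:tau} follows.

Finally, every $W_a$ is largest when all spins are up, so that configuration has probability at least $2^{-n}$. The spectral bound for reversible chains~\cite{LP} then limits the total variation distance after $\ell$ sweeps to $2^{n/2}e^{-\ell/\tau}$. \qed

\section{Hardness beyond the disorder line}
\label{app:hard}
We prove Theorem~\ref{thm:hard}. Consider an isolated open axis of $r$ bonds. Its end-to-end correlation has the sign of $\psi_0^TS(VS)^{r-1}\psi_0$, where $\psi_0=(e^{K/2},e^{-K/2})^T$. This real sequence is nonzero at $r=1$, and $VS$ has the complex eigenvalues of Eq.~\eqref{eq:eig}. As in Sec.~\ref{sec:annni}, it takes a negative value. Fix such an $r$, and call the correlation $-h$, with $0<h<1$.

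Attach the two ends of this axis to two further sites $i$ and $j$ by transverse bonds. Summing over the spins of the axis leaves a factor proportional to $1-ht^2s_is_j$. It favors $s_i\ne s_j$ by the ratio
\begin{equation}
\Gamma=\frac{1+ht^2}{1-ht^2}>1 .
\end{equation}

We use the following result~\cite{BK}. For some $\epsilon_0>0$ it is NP-hard, given a cubic graph with $N$ vertices and a number $k$, to distinguish whether some cut has at least $k$ edges or every cut has at most $k-\epsilon_0N$ edges.

Choose a constant $M$ with $\Gamma^{M\epsilon_0}\ge8$. Replace each edge of the cubic graph by $M$ parallel copies of the above construction. The result is an ANNNI model with $O(N)$ sites and degree at most $\Delta=3M$. The marginal law of the $N$ original spins is proportional to $\Gamma^{M\,\mathrm{cut}(s)}$, where $\mathrm{cut}(s)$ counts the original edges with unequal spins.

If some cut has at least $k$ edges, then
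\begin{equation}
\Pr[\mathrm{cut}(s)\le k-\epsilon_0N]\le2^N\Gamma^{-M\epsilon_0N}\le\tfrac14 .
\end{equation}
A sampler with error $1/4$ thus returns a cut larger than $k-\epsilon_0N$ with probability at least $1/2$. In the other case it never does. A polynomial-time sampler would therefore give $\mathrm{NP}=\mathrm{RP}$. \qed

\end{document}
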